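# The canonical class of an orbit closure of modules, and the Gorenstein property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a module over a representation-finite algebra over an algebraically closed field of any characteristic. We compute the divisor class group and the canonical class of the normalized orbit closure of $M$. The canonical class is given by the function $Z\mapsto \dim\operatorname{Hom}(M,Z)-\dim\operatorname{Hom}(Z,M)$. It is Cartier exactly when this function depends linearly on the dimension vector along an explicit finite list of modules. This classifies the Gorenstein and the factorial orbit closures for all quivers of types $\mathbb A$ and $\mathbb D$, and for all Brauer tree algebras. For any other representation-finite algebra, including type $\mathbb E$, it determines which Cohen–Macaulay orbit closures are Gorenstein.

## 1. Introduction

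Let $\Lambda=KQ/I$ be a finite dimensional algebra over an algebraically closed field $K$, where $Q$ has $n$ vertices and $I$ is admissible. The modules with dimension vector $\mathbf d$ form an affine variety $\operatorname{Rep}_{\mathbf d}(\Lambda)$, on which $G=\prod_i\operatorname{GL}_{d_i}(K)$ acts by base change. The closures $\overline{\mathcal O}_M$ of its orbits include determinantal varieties, varieties of complexes and closures of nilpotent conjugacy classes. Our goal is to decide, in terms of the module $M$, whether $\overline{\mathcal O}_M$ is Gorenstein.

Considerably more is known about the Cohen–Macaulay property. Bobiński and Zwara proved that orbit closures are normal and Cohen–Macaulay for quivers of types $\mathbb A$ and $\mathbb D$ [1], [2]. Skowroński and Zwara did the same for Brauer tree algebras [11].

The Gorenstein property has been treated one family at a time. Svanes settled determinantal varieties [13], and Bruns varieties of complexes [5]. In characteristic zero, normalized nilpotent orbit closures are Gorenstein by Hinich [7] and Panyushev [9]. Closest to our problem is the work of Sutar [12], who used minimal free resolutions to find the Gorenstein orbit closures for the non-equioriented quiver $\mathbb A_3$. We know of no criterion covering all quivers of type $\mathbb A$ or $\mathbb D$. Woo and Yong [14] classified the Gorenstein Schubert varieties of type A by solving a linear system indexed by boundary divisors. An orbit closure of type $\mathbb A$ corresponds only to an open piece of a Schubert variety, so their theorem does not decide our question. Our criterion nevertheless has the same shape as theirs.

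Write $[A,B]=\dim\operatorname{Hom}_\Lambda(A,B)$, and set
$$\kappa(Z)=[M,Z]-[Z,M].$$
Suppose that $\overline{\mathcal O}_M$ consists of finitely many orbits, as it does whenever $\Lambda$ is representation-finite. Let $Y_1,\dots,Y_s$ be the distinct indecomposable summands of $M$, and let $N_1,\dots,N_b$ represent the orbits of codimension one in $\overline{\mathcal O}_M$. For each $j$, choose an exact sequence
$$0\to Z_j\to Z_j\oplus M\to N_j\to 0$$
whose component $Z_j\to Z_j$ is nilpotent. Such sequences exist by [15]; see also Lemma 4.1. Call $M$ **balanced** if there is a homomorphism $\theta:\mathbb Z^n\to\mathbb Z$ with
$$\kappa(Z)=\theta(\underline{\dim}\,Z)\qquad\text{for } Z=Y_1,\dots,Y_s,Z_1,\dots,Z_b .$$

We prove that *$\overline{\mathcal O}_M$ is Gorenstein if and only if it is Cohen–Macaulay and $M$ is balanced* (Theorem 4.4). In types $\mathbb A$ and $\mathbb D$, and for Brauer tree algebras, Gorenstein is therefore equivalent to balanced. We do not prove the Cohen–Macaulay property in type $\mathbb E$. What we obtain there unconditionally is the class group and the canonical class of the normalization, together with the necessity of the criterion.

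*Outline of the paper.* Section 2 collects prerequisites. Section 3 contains the main geometric step, a formula for the canonical sheaf in terms of the bundles $\operatorname{Hom}(M,-)$ and $\operatorname{Hom}(-,M)$. In Section 4, we convert this formula into numerical data. Section 5 makes the modules $Z_j$ explicit for Dynkin quivers, and Section 6 gives illustrations.

*Conventions.* Throughout, $X=\overline{\mathcal O}_M$ is assumed to consist of finitely many orbits, and $\widetilde X$ is its normalization. The module given by a point $x$ is $M(x)$. We fix $x_0$ with $M(x_0)=M$, and put $\mathcal O=\mathcal O_M$.

## 2. Prerequisites on orbit closures

Set
$$C^0=\bigoplus_i\operatorname{End}_K(K^{d_i}),\qquad C^1=\bigoplus_{\alpha:i\to j}\operatorname{Hom}_K(K^{d_i},K^{d_j}),$$
so that $X\subseteq C^1$. For $x,y\in X$, define
$$\partial_{x,y}:C^0\to C^1,\qquad h\mapsto (y_\alpha h_i-h_jx_\alpha)_{\alpha:i\to j}.$$
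Its kernel is $\operatorname{Hom}_\Lambda(M(x),M(y))$. The stabilizer of $x$ is open in $\ker\partial_{x,x}$. Hence orbit maps are separable, and the image of $\partial_{x,x}$ is the tangent space to the orbit of $x$.

**Theorem 2.1** (Zwara [16]). *An orbit closure in a module variety is smooth along each orbit of codimension one.*

Put $D_j=\mathcal O_{N_j}$ and $X^\circ=\mathcal O\cup D_1\cup\dots\cup D_b$. Then $X^\circ$ is smooth and open in $X$, and the $D_j$ are disjoint prime divisors on it. We may also view $X^\circ$ as an open subset of $\widetilde X$. In both varieties its complement has codimension at least two. Thus
$$\operatorname{Cl}(\widetilde X)=\operatorname{Pic}(X^\circ),$$
and the canonical sheaf $\omega_{\widetilde X}$ is the reflexive extension of $\omega_{X^\circ}$. If $X$ is Cohen–Macaulay, then $X=\widetilde X$ by Serre's criterion.

Since $G$ is connected and $\operatorname{Pic}G=0$, every line bundle on a normal irreducible $G$-variety has a $G$-linearization, unique up to a character of $G$ (see [8], [4]). For $\theta=(\theta_i)\in\operatorname{Hom}(\mathbb Z^n,\mathbb Z)$, let $\mathcal L_\theta$ be the trivial bundle linearized by $\prod_i\det(g_i)^{\theta_i}$. Every character has this form, so
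$$\operatorname{Pic}(X^\circ)=\operatorname{Pic}^G(X^\circ)/\{\mathcal L_\theta\}.\tag{2.1}$$

**Observation 2.2.**

**(a)** *Taking the fiber at $x_0$ defines a surjection from $\operatorname{Pic}^G(X^\circ)$ onto the character group of $\operatorname{Aut}M$. Its kernel is generated by the bundles $\mathcal O(D_j)$, linearized so that their canonical sections are invariant.*

**(b)** *Every $(G\times G)$-linearized line bundle on $X^\circ\times X^\circ$ is an external product $\mathcal L_1\boxtimes\mathcal L_2$.*

**(c)** *There is a fixed point $p\in\widetilde X$ which lies in every nonempty closed $G$-stable subset.*

*Proof.* (a) Linearized line bundles on $\mathcal O=G/\operatorname{Aut}M$ correspond to characters of $\operatorname{Aut}M$. Such a bundle extends to the smooth variety $X^\circ$. Linearizing the extension and twisting by a character of $G$ proves surjectivity. A bundle in the kernel has a nowhere vanishing invariant section on $\mathcal O$. The divisor of this section is a combination of the $D_j$.

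(b) By (a), after tensoring with an external product, we may assume that $\operatorname{Aut}M\times\operatorname{Aut}M$ acts trivially on the fiber at $(x_0,x_0)$. The bundle then belongs to a combination of the divisors $D_j\times X^\circ$ and $X^\circ\times D_j$.

(c) An affine $G$-variety with a dense orbit has a unique closed orbit. In $X$ this is the semisimple point $0$. The closed orbit of $\widetilde X$ is connected and finite over $0$, so it is a point. ∎

## 3. The canonical sheaf

The method is to let both arguments of $\operatorname{Hom}$ vary. Put $W=X^\circ\times X^\circ$, with diagonal $\Delta$, and let $r=\dim X$. The maps $\partial_{x,y}$ form a morphism $\partial:C^0_W\to C^1_W$ of trivial bundles. Its rank on $\mathcal O\times\mathcal O$ is $r$. In particular, it has generic rank $r$ on both $W$ and $\Delta$. Let $\mathcal B\subseteq C^1_W$ be the saturation of its image.

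**(A) The behavior of $\partial$ near the diagonal**

**Lemma 3.1.** *Let $x\in D_j$ and $z=(x,x)$. Near $z$, the sheaf $\mathcal B$ is a subbundle of $C^1_W$, and $\partial:C^0_W\to\mathcal B$ is surjective outside a closed set of codimension at least two.*

*Proof.* We work over the local ring of $W$ at $z$, which is regular and hence factorial. The rank of $\partial$ at $z$ is $\dim D_j=r-1$. In suitable bases, therefore,
$$\partial=\begin{pmatrix}1_{r-1}&0\\0&\partial'\end{pmatrix},\qquad \partial'(z)=0,$$
where $\partial'$ has generic rank one. By factoriality, $\partial'=wv$ for a column $w$ and a row $v$. Neither $w$ nor $v$ vanishes identically on $\Delta$, since $\partial$ has generic rank $r$ there.

Let $(h',h'')$ be the coordinates of the identity element $1\in C^0$, and put $\varphi=vh''$. The section $\partial(1)$ has coordinates $(h',w\varphi)$. As a map $W\to C^1$, it is $(x_1,x_2)\mapsto x_2-x_1$. It vanishes on $\Delta$, and $w|_\Delta\neq0$, so $\varphi|_\Delta=0$.

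Choose $\xi\in T_xX^\circ\setminus T_xD_j$. The derivative of $\partial(1)$ at $z$ in the direction $(0,\xi)$ is $\xi$. Since $\partial(1)$ vanishes at $z$, we may compute this derivative in our chosen basis. At $z$, the first $r-1$ basis vectors span $\operatorname{im}\partial_{x,x}=T_xD_j$. It follows that
$$0\neq d(w\varphi)_z=w(z)\,d\varphi_z .$$

Thus $w(z)\neq0$. The first $r-1$ basis vectors together with $w$ span a subbundle of rank $r$ containing the image of $\partial$. This subbundle must be $\mathcal B$.

Moreover $d\varphi_z\neq0$, so $\varphi$ is a prime element. The map onto $\mathcal B$ fails to be surjective exactly where $v$ vanishes. The ideal generated by the entries of $v$ contains $\varphi$. It is not contained in $(\varphi)$, because $\varphi|_\Delta=0$ whereas $v|_\Delta\neq0$. Its height is therefore at least two. ∎

**Corollary 3.2.** *For every $x\in X^\circ$, we have $[M,M(x)]=[M,M]=[M(x),M]$.*

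*Proof.* The rank of $\partial$ is constant on the $(G\times G)$-orbit $\mathcal O\times D_j$. This orbit has codimension one in $W$, and its closure contains the points $z$ of Lemma 3.1. So the rank is $r$. The same applies to $D_j\times\mathcal O$. ∎

Consequently, $X^\circ$ carries $G$-equivariant vector bundles $\mathcal P$ and $\mathcal Q$ with fibers
$$\mathcal P_x=\operatorname{Hom}_\Lambda(M,M(x)),\qquad \mathcal Q_x=\operatorname{Hom}_\Lambda(M(x),M).$$

**(B) The formula**

**Theorem 3.3.** $\ \omega_{X^\circ}\cong\det\mathcal P\otimes\det\mathcal Q$.

*Proof.* Let $W'=(\mathcal O\times X^\circ)\cup(X^\circ\times\mathcal O)$. Its complement in the smooth variety $W$ has codimension at least two. By Corollary 3.2, we have an exact sequence of vector bundles on $W'$,
$$0\to\mathcal H\to C^0_{W'}\to\mathcal B|_{W'}\to0,\qquad \mathcal H=\ker\partial .$$
The line bundle $\det\mathcal H$ extends uniquely to a $(G\times G)$-linearized line bundle $\mathcal L$ on $W$. We compute $\mathcal L|_\Delta$ in two ways.

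By Observation 2.2(b), $\mathcal L\cong\mathcal L_1\boxtimes\mathcal L_2$. Restriction to $X^\circ\times\{x_0\}$ and to $\{x_0\}\times X^\circ$ gives $\mathcal L_1\cong\det\mathcal Q$ and $\mathcal L_2\cong\det\mathcal P$. Hence $\mathcal L|_\Delta\cong\det\mathcal P\otimes\det\mathcal Q$.

By Lemma 3.1, $\mathcal B$ is a subbundle on an open set containing $W'\cup\Delta$. The isomorphism $\mathcal L\cong(\det\mathcal B)^{-1}$ on $W'$ extends to this open set. Now $\mathcal B|_\Delta$ and the tangent bundle of $X^\circ$ are subbundles of $C^1_{X^\circ}$ which agree over the dense orbit. They are therefore equal, and $\mathcal L|_\Delta\cong\omega_{X^\circ}$. ∎

## 4. The class group. A criterion for the Gorenstein property

**(A) Degrees of line bundles along degenerations**

Put $R=K[[t]]$ and $F=K((t))$, and write $A_R=A\otimes_KR$. A **degeneration sequence** is an exact sequence
$$\sigma:\quad 0\to Z\xrightarrow{(f,h)}Z\oplus M\to N\to0$$
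with $f$ nilpotent and $\mathcal O_N\subseteq X^\circ$. Following Riedtmann [10], we attach to it the module
$$L_\sigma=\operatorname{coker}\bigl((f-t,h):Z_R\to Z_R\oplus M_R\bigr).$$
The displayed map is injective modulo $t$. So $L_\sigma$ is $R$-free, and $L_\sigma/tL_\sigma\cong N$. The natural map $M_R\to L_\sigma$ is injective, with cokernel $\operatorname{coker}(f-t)\cong Z$.

Choose $R$-bases of $L_\sigma$ at the vertices of $Q$. The inclusion $M_R\to L_\sigma$ is then an element $g\in G(F)$, and $\gamma=g\cdot x_0$ is an $R$-point of $X^\circ$. For $\mathcal L\in\operatorname{Pic}^G(X^\circ)$ and $0\neq\ell\in\mathcal L_{x_0}$, let $\deg_\sigma\mathcal L$ be the order of vanishing of $g\cdot\ell$ as a rational section of $\gamma^*\mathcal L$. This integer is independent of the bases and additive in $\mathcal L$.

The number $\deg_\sigma\mathcal O(D_j)$ is the intersection multiplicity of $\gamma$ with $D_j$. It is positive if $N\cong N_j$, and zero otherwise. A sequence ending in $N_j$ is **transversal** if this multiplicity is $1$.

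The next lemma is a form of Zwara's theorem [15]. We include a proof in order to keep track of the arc.

**Lemma 4.1.** *Each $N_j$ is the end term of a transversal degeneration sequence.*

*Proof.* Take an $R$-point of $X^\circ$ meeting $D_j$ transversally, and let $L$ be the corresponding $\Lambda_R$-module. Its generic point lies in $\mathcal O$, so $L\otimes_RF\cong M\otimes_KF$ by the Noether–Deuring theorem. After scaling, we may assume $M_R\subseteq L$. Put $Z=L/M_R$, and let $f$ be multiplication by $t$ on $Z$.

The connecting map
$$\operatorname{Hom}_\Lambda(Z,L/M_R)\to\operatorname{Ext}^1_\Lambda(Z,M_R)=\operatorname{Ext}^1_\Lambda(Z,M)_R$$
is $R$-linear. Its source is torsion and its target is free, so it is zero. Hence $L\to Z$ has a $\Lambda$-linear section $\rho$. Set $h=t\rho-\rho f\in\operatorname{Hom}_\Lambda(Z,M)_R$.

Adding $u\in\operatorname{Hom}_\Lambda(Z,M)_R$ to $\rho$ adds $tu-uf$ to $h$. Since $f$ is nilpotent, every element of $\operatorname{Hom}_\Lambda(Z,M)_R$ is congruent to a constant modulo such terms. So we may assume $h\in\operatorname{Hom}_\Lambda(Z,M)$.

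The $R$-linear map $(z,m)\mapsto\rho(z)+m$ now induces a map from the cokernel of $(f-t,h)$ to $L$. It is the identity on the submodule $M_R$ and on the quotient $Z$, so it is an isomorphism. As $L$ is $R$-free, reduction modulo $t$ gives the required sequence. ∎

**Lemma 4.2.** *For every degeneration sequence $\sigma$ with first term $Z$,*
$$\deg_\sigma\mathcal L_\theta=\theta(\underline{\dim}\,Z),\qquad \deg_\sigma\det\mathcal P=[M,Z],\qquad \deg_\sigma\det\mathcal Q=-[Z,M].$$

*Proof.* The order of $\det g_i$ is the length of $L_\sigma/M_R$ at the vertex $i$. This gives the first formula.

The second degree is the colength of $\operatorname{End}(M)_R$ in $\operatorname{Hom}_{\Lambda_R}(M_R,L_\sigma)$. By Corollary 3.2 and a dimension count, $\sigma$ stays exact under $\operatorname{Hom}(M,-)$. Nakayama's lemma shows that
$$0\to\operatorname{Hom}(M,Z)_R\to\operatorname{Hom}(M,Z)_R\oplus\operatorname{End}(M)_R\to\operatorname{Hom}_{\Lambda_R}(M_R,L_\sigma)\to0$$
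is exact. The colength is therefore the length of the cokernel of $f-t$ on $\operatorname{Hom}(M,Z)_R$. As $f$ is nilpotent, this length is $[M,Z]$.

The third degree is minus the colength of $\operatorname{Hom}_{\Lambda_R}(L_\sigma,M_R)$ in $\operatorname{End}(M)_R$. The former module is the kernel of
$$\operatorname{Hom}(Z,M)_R\oplus\operatorname{End}(M)_R\to\operatorname{Hom}(Z,M)_R,\qquad (u,u')\mapsto u(f-t)+u'h .$$
This map is surjective modulo $t$, because $[N,M]=[M,M]$. Hence it is surjective. So the colength equals the length of the cokernel of $u\mapsto u(f-t)$, which is $[Z,M]$. ∎

**(B) The main results**

A split inclusion $h:Y_i\to M$, together with $f=0$, gives a degeneration sequence with first term $Y_i$ and $N\cong M$. Here $g$ may be taken to be the automorphism which multiplies one copy of $Y_i$ by $t$ and fixes a complement.

If $m_i$ is the multiplicity of $Y_i$ in $M$, then $\operatorname{Aut}M$ is an extension of $\prod_i\operatorname{GL}_{m_i}$ by a unipotent group. So the degrees along these $s$ sequences identify the character group of $\operatorname{Aut}M$ with $\mathbb Z^s$.

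**Theorem 4.3.** *Choose transversal sequences ending in $N_1,\dots,N_b$, with first terms $Z_1,\dots,Z_b$. Let $T_1,\dots,T_{s+b}$ be the list $Y_1,\dots,Y_s,Z_1,\dots,Z_b$. Then*
$$\operatorname{Cl}(\widetilde X)\cong\mathbb Z^{s+b}\Big/\Big\{\bigl(\theta(\underline{\dim}\,T_k)\bigr)_k\ :\ \theta\in\operatorname{Hom}(\mathbb Z^n,\mathbb Z)\Big\},$$
*and the canonical class is represented by $\bigl(\kappa(T_k)\bigr)_k$.*

*Proof.* The degrees define a homomorphism $\operatorname{Pic}^G(X^\circ)\to\mathbb Z^s\oplus\mathbb Z^b$. Its first component is the surjection of Observation 2.2(a). The generators $\mathcal O(D_j)$ of the kernel of that surjection map to the standard basis of $0\oplus\mathbb Z^b$. So the homomorphism is bijective. Now apply (2.1), Theorem 3.3 and Lemma 4.2. ∎

**Theorem 4.4.** *The following conditions are equivalent, for any choice of the sequences in the definition of "balanced":*

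**(a)** *$\omega_{\widetilde X}$ is invertible.*

**(b)** *$\omega_{\widetilde X}$ is trivial.*

**(c)** *$M$ is balanced.*

*In particular, $\overline{\mathcal O}_M$ is Gorenstein if and only if it is Cohen–Macaulay and $M$ is balanced.*

*Proof.* (c)⟹(b). By Lemma 4.2, the bundle $\det\mathcal P\otimes\det\mathcal Q\otimes\mathcal L_\theta^{-1}$ has degree zero along all $s+b$ sequences. The first $s$ of these conditions show that it has the form $\mathcal O(\sum a_jD_j)$. Its degree along the sequence ending in $N_j$ is then a positive multiple of $a_j$. So all $a_j$ vanish, and Theorem 3.3 gives (b).

(b)⟹(a) is clear.

(a)⟹(c). Linearize $\omega_{\widetilde X}$ so that $G$ acts trivially on the fiber at the point $p$ of Observation 2.2(c). Since $\widetilde X$ is affine and $G$ is geometrically reductive, some positive power of $\omega_{\widetilde X}$ has an invariant section which is nonzero at $p$. Its zero set is closed and $G$-stable and misses $p$, so it is empty. Hence this linearized bundle has degree zero along every degeneration sequence.

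On $X^\circ$, it differs from $\det\mathcal P\otimes\det\mathcal Q$ by some $\mathcal L_\theta$, in view of Theorem 3.3. By Lemma 4.2, $\kappa(Z)=\theta(\underline{\dim}\,Z)$ for the first term $Z$ of every degeneration sequence.

Finally, if $X$ is Cohen–Macaulay, then $X=\widetilde X$ and $\omega_{\widetilde X}$ is its dualizing sheaf. This proves the last assertion. ∎

**Corollary 4.5.** *Let $\Gamma\subseteq\mathbb Z^n$ be the lattice of vectors supported on the support of $\mathbf d$. Then $\operatorname{Cl}(\widetilde X)$ has rank $s+b-\operatorname{rank}\Gamma$. The ring $K[\widetilde X]$ is factorial if and only if the vectors $\underline{\dim}\,T_k$ of Theorem 4.3 form a basis of $\Gamma$.*

*Proof.* These vectors lie in $\Gamma$, since each $T_k$ is a quotient of some $L_\sigma$. Suppose $\theta$ vanishes on all of them. Then $\mathcal L_\theta$ is equivariantly trivial on $X^\circ$. So $K[\widetilde X]$ contains a semi-invariant unit of weight $\theta$. Evaluating it at $p$ shows that $\theta|_\Gamma=0$. Thus the vectors span $\Gamma\otimes\mathbb Q$, and both claims follow from Theorem 4.3. ∎

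**Corollary 4.6.** *Let $\Lambda$ be representation-finite, and let $m(Y)$ be the multiplicity in $M$ of an indecomposable $Y$. If $m(Y)=m(\tau Y)$ for all nonprojective indecomposables $Y$, then $M$ is balanced. The converse holds when every indecomposable occurs in $M$.*

*Proof.* Apply $\operatorname{Hom}(M,-)$ and $\operatorname{Hom}(-,M)$ to an Auslander–Reiten sequence $0\to\tau Y\to E\to Y\to0$. This gives
$$\kappa(\tau Y)-\kappa(E)+\kappa(Y)=m(Y)-m(\tau Y).$$
By Butler [6], these sequences generate the relations of the Grothendieck group of a representation-finite algebra. So the stated equalities hold exactly when $\kappa$ is a linear function of the dimension vector on all modules. ∎

## 5. Dynkin quivers

Now let $\Lambda=KQ$ for a Dynkin quiver $Q$. We use two facts. First, every indecomposable $U$ has $\operatorname{End}U=K$ and $\operatorname{Ext}^1(U,U)=0$. Second, by Bongartz [3], the degeneration order is generated by passing from the middle term of a short exact sequence to the sum of its ends.

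Call a nonsplit exact sequence $0\to U\to E\to V\to0$ an **$M$-sequence** if $U$ and $V$ are indecomposable, $M\cong E\oplus M'$ for some $M'$, and the sequence stays exact under $\operatorname{Hom}(M,-)$ and $\operatorname{Hom}(-,M)$.

**Proposition 5.1.** *The modules $N_j$ are precisely the modules $U\oplus V\oplus M'$ arising from $M$-sequences. In Theorem 4.3, one may take $Z_j=U$.*

*Proof.* By Bongartz's theorem, $N_j\cong U'\oplus V'$ for a nonsplit sequence $0\to U'\to M\to V'\to0$. Choose indecomposable summands $U$ of $U'$ and $V$ of $V'$ between which its class has a nonzero component $\varepsilon$. Let $E$ be the middle term of $\varepsilon$, and write $N_j=U\oplus V\oplus M'$.

Rescaling the other summands degenerates the class to $\varepsilon$. So $M$ degenerates to $E\oplus M'$, which in turn degenerates properly to $N_j$. As the codimension is one, $M\cong E\oplus M'$. The two exactness conditions follow from Corollary 3.2.

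Conversely, take an $M$-sequence with class $\varepsilon$, and put $N=U\oplus V\oplus M'$. The number $\delta(A)=[A,N]-[A,M]$ is the rank of the connecting map $\operatorname{Hom}(A,V)\to\operatorname{Ext}^1(A,U)$. Thus $\delta(U)=0$, $\delta(V)=1$ and $\delta(M')=0$. Since $[N,M]=[M,M]$, the codimension of $\mathcal O_N$ in $X$ is
$$[N,N]-[M,M]=\delta(N)=1 .$$

Finally, take $Z=U$ and $f=0$, and let $h$ be the inclusion $U\to M$. Then $L_\sigma$ is the extension of $(V\oplus M')_R$ by $U_R$ with class $t\varepsilon$. The tangent vector of this arc represents a nonzero element of $\operatorname{Ext}^1(N,N)$. So it is not tangent to $\mathcal O_N$, and $\sigma$ is transversal. ∎

Combining this with Theorem 4.4 and [1], [2], we obtain the classification.

**Theorem 5.2.** *Let $Q$ have type $\mathbb A$ or $\mathbb D$, with any orientation. Then $\overline{\mathcal O}_M$ is Gorenstein if and only if there is $\theta:\mathbb Z^n\to\mathbb Z$ with*
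$$[M,U]-[U,M]=\theta(\underline{\dim}\,U)$$
*whenever $U$ is an indecomposable summand of $M$ or the first term of an $M$-sequence. In type $\mathbb E$, this condition is necessary, and it is sufficient whenever $\overline{\mathcal O}_M$ is Cohen–Macaulay.* ∎

In type $\mathbb A_n$, the indecomposables are the interval modules $I_{a,c}$ with $1\le a\le c\le n$. Let $\mathcal G(M)$ be the graph on $\{0,\dots,n\}$ with one edge from $a-1$ to $c$ for each entry $I_{a,c}$ of the list $T_1,\dots,T_{s+b}$. Label that edge by $\kappa(I_{a,c})$.

**Corollary 5.3.** *In type $\mathbb A$, we have $\operatorname{Cl}(\overline{\mathcal O}_M)\cong H^1(\mathcal G(M),\mathbb Z)$. The orbit closure is Gorenstein if and only if the signed sum of the labels around every cycle is zero. It is factorial if and only if $\mathcal G(M)$ is a forest.*

*Proof.* The linear forms on $\mathbb Z^n$ are exactly the functions $\underline{\dim}\,I_{a,c}\mapsto\pi_c-\pi_{a-1}$, for integers $\pi_0,\dots,\pi_n$. So the subgroup factored out in Theorem 4.3 is the group of coboundaries of $\mathcal G(M)$. ∎

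## 6. Illustrations

**Example 6.1.** For the quiver $1\to2$, take $M=I_{1,1}^a\oplus I_{1,2}^r\oplus I_{2,2}^c$ with $a,r,c>0$. There are no $M$-sequences. The graph is a triangle with labels $r$, $c-a$ and $-r$. So the class group is $\mathbb Z$, and the canonical class is $c-a$. We recover Svanes's theorem that such a determinantal variety is Gorenstein exactly for square matrices.

**Example 6.2.** Let $Q$ be the quiver of type $\mathbb D_4$ with arrows $i\to0$ for $i=1,2,3$. Let $H$ be the indecomposable with dimension vector $(2;1,1,1)$, and take
$$M=H^r\oplus S_0^a\oplus S_1^{c_1}\oplus S_2^{c_2}\oplus S_3^{c_3}$$
with all exponents positive. Then $X$ consists of the triples of matrices $A_i$, of size $(2r+a)\times(r+c_i)$, with
$$\operatorname{rank}A_i\le r,\qquad \operatorname{rank}(A_1|A_2|A_3)\le2r .$$

The simple projective $S_0$ and the simple injectives $S_i$ cannot be summands of the middle term of an $M$-sequence. The ends of an $M$-sequence are not summands of $M$. It follows that the $M$-sequences are the three sequences $0\to P_i\to H\to H/P_i\to0$, where $P_i$ is the projective at $i$. We find
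$$\kappa(S_0)=-2r,\qquad\kappa(S_i)=r,\qquad\kappa(P_i)=a-r-c_i,\qquad\kappa(H)=2a-c_1-c_2-c_3 .$$
Hence $\operatorname{Cl}(X)\cong\mathbb Z^4$, with canonical class
$$(a-c_1,\ a-c_2,\ a-c_3,\ r+2a-c_1-c_2-c_3).$$
So $X$ is Gorenstein exactly when all three matrices have size $3r\times2r$. The summands of $M$ alone detect only the last of these four conditions.

**Example 6.3.** The modules $Z_j$ need not come from extensions. In Riedtmann's example [10], $\Lambda$ has a loop $\alpha$ at $1$ with $\alpha^2=0$, and an arrow $2\to1$. For $M=P_2$, the variety $X$ is the product of $K^2$ with the cone of nilpotent $2\times2$ matrices.

There is one orbit of codimension one, and its module $N$ is indecomposable. It arises from the transversal sequence $0\to P_1\to P_1\oplus P_2\to N\to0$ with $f=\alpha$. The list of Theorem 4.3 is $P_2,P_1$, with dimension vectors $(2,1),(2,0)$ and $\kappa$-values $0,-2$. Thus $\operatorname{Cl}(X)\cong\mathbb Z/2$, and $M$ is balanced with $\theta=(-1,2)$, as expected for a quadric cone.
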